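\documentclass[a4paper,12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ip}[thm]{Inverse Problem}
\newtheorem{example}[thm]{Example}

\begin{document}

\begin{center}
{\Large\bf The Hochstadt--Lieberman theorem\\[0.2cm] for differential operators of arbitrary order}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} We study the recovery of an $n$-th order differential operator on a finite interval when its coefficients are known on a part of the interval. The coefficients are complex-valued, integrable, and of arbitrary size. Nothing is assumed about the multiplicities or the mutual position of the eigenvalues. We prove that $n-1$ spectra determine all $n-1$ coefficients if these are known on more than half of the interval. Exactly one half suffices for coefficients that are smooth near the midpoint, while less than one half does not suffice in general. Without smoothness, one half suffices together with finitely many additional numbers. The required smoothness and the amount of additional data are uniform on balls of coefficients. We also prove a theorem of Gesztesy--Simon type, in which only parts of the spectra are given.

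\section{Introduction}

Consider the equation
\begin{equation}\label{eqv}
y^{(n)}+\sum_{\nu=0}^{n-2}p_\nu(x)y^{(\nu)}=\la y,\qquad x\in(0,1),
\end{equation}
of order $n\ge2$ with complex-valued coefficients $p_\nu\in L_1(0,1)$. We ask which spectra determine $p=(p_\nu)_{\nu=0}^{n-2}$ when $p$ is known in advance on a subinterval $(0,b)$.

For $n=2$, the answer is classical. Borg \cite{Borg} needed two spectra to determine the potential on the whole interval. In 1978, Hochstadt and Lieberman \cite{HL} showed that one spectrum is enough if $b=1/2$. Gesztesy and Simon \cite{GS}, and del Rio, Gesztesy, and Simon \cite{RGS}, found which portions of the spectra are needed for other values of $b$. Horv\'ath \cite{Hor} related this question to closed exponential systems. Further developments are surveyed in \cite{Bond23}.

For $n\ge3$, much is known when no part of the coefficients is given. Leibenzon \cite{Leib} recovered \eqref{eqv} from the eigenvalues and the weight numbers of $n-1$ boundary value problems, under the \emph{separation condition} that neighbouring problems have no common eigenvalues. Baranova \cite{Bar} considered recovery from a system of spectra. Yurko \cite{Yur} introduced a Weyl matrix that determines the operator without restrictions on the spectra, and created the method of spectral mappings. Recently, Bondarenko \cite{Bond26} proved uniform stability of the recovery from eigenvalues and weight numbers, and from $2n-2$ spectra. Special operators of orders $3$, $4$, and $5$ are recovered from fewer spectra in \cite{GYB}.

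These results suggest that $n-1$ spectra should determine $p$ on one half of the interval. However, the available theorems on partial problems of higher order are of a more special kind. Yurko studied problems in which some of the coefficients are given. The real potential of a two-term fourth-order operator has been recovered on a half-interval from one spectrum under additional conditions. Both results are discussed in \cite{Part26}, where uniqueness and local stability for partial problems are obtained by a perturbation technique, the method of similar operators. See also \cite{Sch} for fourth-order operators with nearly constant coefficients. To our knowledge, no theorem of Hochstadt--Lieberman type has been available for $n\ge 3$ in which all the coefficients of \eqref{eqv} are unknown and of arbitrary size.

The classical proof does not carry over. For $n=2$, the difference of two suitable characteristic functions is bounded, and Liouville's theorem applies. For $n\ge3$, the corresponding bound grows exponentially in every direction.

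We prove the theorem for every order, and we seek uniformity on balls of coefficients, following Bondarenko's work \cite{Bond24} on the uniform stability of the non-self-adjoint Sturm--Liouville problem. In our proof, as in that work, the spectral plane is cut by a circle whose radius depends only on a bound for the coefficients. The eigenvalues inside the circle are never treated individually, so their multiplicities play no role. Outside the circle, two problems are compared by estimates whose remainders are proportional to the difference of the problems. Compactness is used in \cite{Bond24} to make constants uniform, and we use it for the same purpose.

Our main step replaces Liouville's theorem. Because the remainders are proportional to the difference, they stay negligible after the difference is multiplied by a high power of the spectral parameter and rescaled at its maximum. The limit consists of scalar analytic functions in sectors. The equality of the spectra glues these functions together around the origin, and this forces them to vanish. The use of large powers as weights is borrowed from Carleman's method of unique continuation, and the rescaling is similar to the use of P\'olya peaks. Exterior products of solutions are employed as in Beals, Deift, and Tomei \cite{BDT}.

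Section~\ref{sec:main} states the results, together with a borderline case that we do not decide. Section~\ref{sec:asympt} collects asymptotic formulas. In Section~\ref{sec:comp}, we compare two problems that agree on $(0,b)$, and Section~\ref{sec:resc} describes the rescaling. The uniqueness theorems are proved in Sections~\ref{sec:half} and~\ref{sec:parts}. Section~\ref{sec:last} treats sharpness and uniform stability.

The following \textbf{conventions} are used below.
\begin{itemize}
\item $\la=\rho^n$, $\om_j:=\exp(2\pi\ii j/n)$ for $j=1,\dots,n$, and $\om(J):=\sum_{j\in J}\om_j$.
\item $|p(x)|:=\sum_\nu|p_\nu(x)|$ and $P_Q:=\{p\colon\int_0^1|p(x)|\,dx\le Q\}$.
\item A tilde marks the objects built from a second coefficient vector $\tilde p$. The order $n$ and the boundary forms are fixed, and dependence on them is not indicated.
\item $e_j$ and $e_J$ are the standard basis vectors of $\mathbb C^n$ and of its exterior powers.
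\item The \emph{Phragm\'en--Lindel\"of principle} is used in the following form. Let $f$ be holomorphic in a closed sector of opening at most $\pi/2$, possibly with a disc about the vertex removed. If $\log|f|\le Cr^{3/2}$ on a sequence of arcs $|\rho|=r\to\infty$, then $|f|$ does not exceed its supremum over the boundary.
\end{itemize}

\section{Main results}\label{sec:main}

Let $(\sigma_\xi)_{\xi=1}^n$ and $(\tau_\xi)_{\xi=1}^n$ be permutations of $0,\dots,n-1$. Fix linear forms with complex coefficients
$$
U_\xi(y)=y^{(\sigma_\xi)}(0)+\sum_{\nu<\sigma_\xi}u_{\xi\nu}y^{(\nu)}(0),\qquad
V_\xi(y)=y^{(\tau_\xi)}(1)+\sum_{\nu<\tau_\xi}v_{\xi\nu}y^{(\nu)}(1).
$$
For $k=1,\dots,n-1$, let $L_k$ be the problem for equation \eqref{eqv} with the conditions
$$
U_1(y)=\dots=U_k(y)=0,\qquad V_{k+1}(y)=\dots=V_n(y)=0.
$$
The problem $L_k^+$ is obtained by replacing $U_k$ with $U_{k+1}$. The simplest example is given by the \emph{Dirichlet forms} $U_\xi(y)=y^{(\xi-1)}(0)$, $V_\xi(y)=y^{(n-\xi)}(1)$.

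Let $C_j(x,\la)$ and $S_j(x,\la)$ be the solutions of \eqref{eqv} with $U_\xi(C_j)=V_\xi(S_j)=\delta_{\xi j}$. Put
$$
\Delta_k(\la):=\det[U_\xi(S_j)]_{\xi,j=1}^k,
$$
and define $\Delta_k^+$ by replacing $U_k$ with $U_{k+1}$. These are entire functions of order at most $1/n$. Their zeros, counted with multiplicities, form the spectra $\Lambda_k$ and $\Lambda_k^+$ of $L_k$ and $L_k^+$.

For $k=1,\dots,n$, the Weyl solution $\Phi_k$ is the linear combination of $S_1,\dots,S_k$ with $U_\xi(\Phi_k)=\delta_{\xi k}$ for $\xi\le k$. The Weyl--Yurko matrix $M(\la):=[U_\xi(\Phi_k)]_{\xi,k=1}^n$ is meromorphic and unit lower triangular. By Cramer's rule,
\begin{equation}\label{Msub}
M_{k+1,k}=\Delta_k^+/\Delta_k.
\end{equation}

\begin{ip}\label{ip}
Given $p$ on $(0,b)$ and the spectra $\Lambda_1,\dots,\Lambda_{n-1}$, find $p$ on $(b,1)$.
\end{ip}

Our principal result concerns $b=1/2$.

\begin{thm}\label{thm:half}
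For every $Q>0$, there is an integer $N=N(Q)$ with the following property. Let $p,\tilde p\in P_Q$ coincide on $(0,1/2)$, and let $\Lambda_k=\tilde\Lambda_k$ for $k=1,\dots,n-1$. Assume one of the two conditions:
\begin{enumerate}
\item $\int_{1/2}^{1/2+t}|p(x)-\tilde p(x)|\,dx=O(t^N)$ as $t\to+0$.
\item $M(\la)=\tilde M(\la)$ at $N$ distinct points of the disc $|\la|\le1$ that lie outside these spectra.
\end{enumerate}
Then $p=\tilde p$ a.e.\ on $(0,1)$.
\end{thm}

Condition 1 holds for every $N$ if $p-\tilde p$ vanishes near $1/2$, or is infinitely differentiable there. This gives the Hochstadt--Lieberman theorem for order $n$.

\begin{cor}\label{cor:HL}
Inverse Problem~\ref{ip} has at most one solution in each of the following cases:
\begin{enumerate}
\item $b>1/2$, in the class of all integrable coefficients.
\item $b=1/2$, in the class of integrable coefficients that are $C^\infty$ near the point $1/2$.
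\end{enumerate}
\end{cor}

The value $1/2$ cannot be lowered for any order.

\begin{prop}\label{prop:sharp}
For the Dirichlet forms and every $b<1/2$, there are distinct $p,\tilde p\in C^\infty[0,1]$ that coincide on $(0,b)$ and satisfy $\Lambda_k=\tilde\Lambda_k$ for $k=1,\dots,n-1$.
\end{prop}

We do not decide whether, for $n\ge3$, both conditions of Theorem~\ref{thm:half} can be dropped. This concerns only $b=1/2$ and coefficients that are non-smooth at the midpoint. Condition 2 shows that, even in this case, at most finitely many numbers are missing from the data. Our proof gives no explicit value of $N(Q)$.

Next, we turn to incomplete spectra. We say that a set $\Xi$ of distinct eigenvalues of $L_k$ or of $L_k^+$ has \emph{density} $d$ if
$$
\#\{\la\in\Xi\colon|\la|\le r^n\}=\frac{d\,r}{\pi}\sin\frac{\pi k}{n}+o(r),\qquad r\to\infty.
$$
By the standard eigenvalue asymptotics \cite{Yur}, a whole spectrum has density $1$.

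\begin{thm}\label{thm:parts}
Let $0<b<1$, and let $p,\tilde p\in L_1$ coincide on $(0,b)$. Suppose that, for each $k=1,\dots,n-1$, there are sets $\Xi_k\subset\Lambda_k\cap\tilde\Lambda_k$ and $\Xi_k^+\subset\Lambda_k^+\cap\tilde\Lambda_k^+$, possibly empty, with densities $d_k$ and $d_k^+$ such that
\begin{equation}\label{dens}
d_k+d_k^+>2(1-b).
\end{equation}
Then $p=\tilde p$ a.e.\ on $(0,1)$.
\end{thm}

The number $2(1-b)$ is the same as in the second-order results \cite{GS,RGS}. Theorem~\ref{thm:parts} also shows that the $2n-2$ spectra determine $p$ without the separation condition, once $p$ is known on an arbitrarily short interval $(0,b)$.

Finally, for $b>1/2$, finitely many approximate eigenvalues determine the coefficients approximately, and they do so uniformly on balls.

\begin{thm}\label{thm:stab}
For any $b>1/2$, $Q>0$, and $\eta>0$, there is $\delta>0$ with the following property. Let $p$ and $\tilde p$ coincide on $(0,b)$ and have $L_2$-norms at most $Q$. Suppose that the spectra $\Lambda_k=\{\la_{kj}\}$ and $\tilde\Lambda_k=\{\tilde\la_{kj}\}$, $k=1,\dots,n-1$, can be numbered so that $|\la_{kj}-\tilde\la_{kj}|\le\delta$ whenever $\min(|\la_{kj}|,|\tilde\la_{kj}|)\le1/\delta$. Then
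$$
\max_{\nu}\max_{x\in[0,1]}\Bigl|\int_0^x(p_\nu-\tilde p_\nu)(t)\,dt\Bigr|\le\eta.
$$
\end{thm}

\section{Asymptotic formulas}\label{sec:asympt}

Here we derive the asymptotics needed later, in a form that is uniform for $p\in P_Q$. A constant is called \emph{structural} if it is non-zero and depends only on $n$, on the orders $\sigma_\xi,\tau_\xi$, and on the indices and the sector under consideration.

For a solution $y$ of \eqref{eqv} and $\rho\ne0$, define the vector $z(y)=(z_j)_{j=1}^n$ by
\begin{equation}\label{defz}
y^{(\nu)}=\sum_{j=1}^n(\rho\om_j)^\nu z_j,\qquad\nu=0,\dots,n-1.
\end{equation}
Then $z_j'=\rho\om_jz_j-\frac1n(\rho\om_j)^{1-n}\sum_\nu p_\nu y^{(\nu)}$. Thus
\begin{equation}\label{sys}
z'=\bigl(\rho\diag(\om_j)+A(x,\rho)\bigr)z,\qquad\|A(x,\rho)\|\le C|\rho|^{-1}|p(x)|,\quad|\rho|\ge1,
\end{equation}
where $A$ is linear in $p$. The boundary forms become
\begin{equation}\label{forms}
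\rho^{-\sigma_\xi}U_\xi(y)=\sum_j\bigl(\om_j^{\sigma_\xi}+O(\rho^{-1})\bigr)z_j(0),\qquad
\rho^{-\tau_\xi}V_\xi(y)=\sum_j\bigl(\om_j^{\tau_\xi}+O(\rho^{-1})\bigr)z_j(1).
\end{equation}

Arrange the numbers $\re(\rho\om_j)$ in increasing order. Ties occur only on the rays $\arg\rho=\theta_s:=\pi s/n$, where $s$ is taken modulo $2n$. On such a ray, the $k$-th and the $(k+1)$-th numbers coincide exactly when $k\equiv n-s\pmod2$. The corresponding two values of $\rho\om_j/|\rho|$ are $-\exp(\pm\pi\ii k/n)$.

We call an index $k$ \emph{regular} in a closed sector if this tie does not occur there, and \emph{critical} otherwise. The indices $0$ and $n$ are always regular. For regular $k$, the set $J_k$ of those $j$ that give the $k$ smallest numbers is constant in the sector. It corresponds to consecutive roots on the unit circle. We write $i\succ j$ in a sector if $\re(\rho\om_i)>\re(\rho\om_j)$ throughout it.

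Put $\eps:=\pi/(4n)$. For a large $R$, introduce the following subsets of $\{|\rho|\ge R\}$:
\begin{align*}
\Sigma_s&:=\{|\arg\rho-\theta_s|\le3\eps\},&
\Omega_s&:=\Sigma_s\cap\Sigma_{s+1}=\{\eps\le\arg\rho-\theta_s\le3\eps\},\\
\Sigma_s^0&:=\{|\arg\rho-\theta_s|\le2\eps\},&
\Gamma&:=\textstyle\bigcup_s\{\arg\rho=\theta_s+2\eps\}.
\end{align*}
The rays of $\Gamma$ bisect the sectors $\Omega_s$ and divide the region $|\rho|\ge R$ into the sectors $\Sigma_s^0$.

In $\Omega_s$, all indices are regular, and we have a complete ordering $j_n\succ\dots\succ j_1$. In $\Sigma_s$, the critical indices are those $k\in\{1,\dots,n-1\}$ with $k\equiv n-s\pmod 2$. For each of them, we call $J_{k+1}\setminus J_{k-1}$ a \emph{critical pair}. Every pair $\{i,j\}$ is critical in exactly two sectors $\Sigma_s$, whose central rays form the line $\re\rho(\om_i-\om_j)=0$.

Let $W_k(x,\rho)$ be the span of $z(S_1),\dots,z(S_k)$ at the point $x$, and put
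\begin{equation}\label{defw}
w_k(x,\rho):=\rho^{\tau_1+\dots+\tau_k}z(S_1)\wedge\dots\wedge z(S_k)
=\rho^{\tau_1+\dots+\tau_k}\Delta_k\,z(\Phi_1)\wedge\dots\wedge z(\Phi_k).
\end{equation}
The function $\rho^{n^2}w_k$ is entire in $\rho$, has exponential type, and vanishes at $\rho=0$. Denote by $\Phi(x,\rho)$ the matrix with the columns $z(\Phi_k)$.

\begin{lem}\label{lem:asympt}
If $k$ is regular in a closed sector, then, as $\rho\to\infty$ in this sector,
\begin{gather}\label{asw}
w_k(x,\rho)=a_ke^{\rho\om(J_k)(x-1)}\bigl(e_{J_k}+O(\rho^{-1})\bigr),\qquad0\le x<1,\\ \label{asD}
\Delta_k(\la)=\rho^{\nu_k}e^{-\rho\om(J_k)}\bigl(a_k'+O(\rho^{-1})\bigr),\qquad\nu_k:=\sum_{\xi\le k}(\sigma_\xi-\tau_\xi).
\end{gather}
A formula of the same type holds for $\Delta_k^+$. In $\Omega_s$, with the rows listed in the order $j_1,\dots,j_n$,
\begin{equation}\label{asPhi}
\Phi(x,\rho)=\bigl(I+O(\rho^{-1})\bigr)D(x,\rho),\qquad
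D(x,\rho):=\diag\bigl(\gamma_k\rho^{-\sigma_k}e^{\rho\om_{j_k}x}\bigr),\quad0<x<1.
\end{equation}
The constants $a_k$, $a_k'$, $\gamma_k$ are structural. The estimates are uniform for $p\in P_Q$ and for $x$ in compact subsets of the indicated intervals.
\end{lem}

\begin{proof}
By \eqref{forms}, the $J$-th coordinate of $w_k(1,\rho)$ is $n^{-k}\det[\om_i^{-\tau_\xi}]_{i\in J,\,\xi\le k}+O(\rho^{-1})$. For consecutive roots, this determinant is a non-zero multiple of the Vandermonde determinant of the distinct numbers $\om_1^{-\tau_\xi}$. In particular, it is non-zero for $J=J_k$.

The vector $w_k$ solves the system induced by \eqref{sys} on the $k$-th exterior power. The principal part of that system is $\rho\diag(\om(J))$, and the rest has $L_1$-norm $O(\rho^{-1})$. Integration from $x=1$ and Gronwall's inequality show that $w_k$ differs from the solution of the principal part by $O(\rho^{-1}e^{\rho\om(J_k)(x-1)})$. Since $\re\rho(\om(J)-\om(J_k))\ge c|\rho|$ for $J\ne J_k$, we get \eqref{asw}. Formula \eqref{asD} follows from \eqref{asw} at $x=0$, from \eqref{forms}, and from the Cauchy--Binet formula, with another Vandermonde determinant. The same applies to $\Delta_k^+$.

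Let $\rho\in\Omega_s$. By \eqref{asw}, the space $W_k$ is $O(\rho^{-1})$-close to the span of $e_{j_1},\dots,e_{j_k}$. The same argument, started from $x=0$, shows that the span of $z(C_k),\dots,z(C_n)$ is $O(\rho^{-1})$-close to the span of $e_{j_k},\dots,e_{j_n}$ for $x>0$. The vector $z(\Phi_k)$ lies in both spaces, so it equals $f_k\cdot(e_{j_k}+O(\rho^{-1}))$ with a scalar $f_k$. Relations \eqref{defw}--\eqref{asD} give
$$
f_1\cdots f_k=\pm(a_k/a_k')\rho^{-\sigma_1-\dots-\sigma_k}e^{\rho\om(J_k)x}\bigl(1+O(\rho^{-1})\bigr).
$$
Dividing successive products, we obtain \eqref{asPhi}.
\end{proof}

We shall also need Yurko's uniqueness theorem. Its proof for integrable coefficients is short, and we include it.

\begin{prop}[\cite{Yur}]\label{prop:Yur}
If $M\equiv\tilde M$, then $p=\tilde p$ a.e.\ on $(0,1)$.
\end{prop}

\begin{proof}
Fix $x\in(0,1)$. The matrix $P:=[C_j^{(\nu)}][\tilde C_j^{(\nu)}]^{-1}$ is entire of exponential type in $\rho$, because the Wronskians are non-zero constants. As $M=\tilde M$, it equals $[\Phi_k^{(\nu)}][\tilde\Phi_k^{(\nu)}]^{-1}$. By \eqref{defz} and \eqref{asPhi}, its first row tends to $(1,0,\dots,0)$ along $\Gamma$. The Phragm\'en--Lindel\"of principle and Liouville's theorem show that this row is constant. Hence $C_j\equiv\tilde C_j$ for all $j$. Subtracting the equations gives $\sum_\nu(p_\nu-\tilde p_\nu)C_j^{(\nu)}=0$ for all $j$, and so $p=\tilde p$.
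\end{proof}

\section{Comparison of two problems}\label{sec:comp}

Let $p,\tilde p\in P_Q$ coincide on $(0,b)$, where $0<b<1$. We measure the difference between the two problems at the point $x=b$. Unless stated otherwise, constants in this section depend only on $Q$ and $b$. The radius $R=R(Q,b)\ge1$ is taken so large that all the relative errors $O(\rho^{-1})$ below can be absorbed.

Consider one of the sectors $\Omega_s$ or $\Sigma_s$. For each $j$, let $k$ be the least regular index with $j\in J_k$. By \eqref{asw}, the space $W_k(b,\rho)$ contains exactly one vector whose coordinates with indices in $J_k$ are those of $e_j$. Take it as the $j$-th column of a matrix. We denote this matrix by $F(\rho)$ for the sector $\Omega_s$ and by $E_s(\rho)$ for the sector $\Sigma_s$.

Up to sign, the entries of these matrices are coordinates of $w_k(b,\rho)$ divided by its $J_k$-th coordinate. Hence $F$ and $E_s$ are holomorphic and equal $I+O(\rho^{-1})$. An off-diagonal entry $(i,j)$ vanishes unless $i\succ j$ in the respective sector. For regular $k$, the columns with $j\in J_k$ span $W_k(b,\rho)$. Put
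$$
G:=F-\tilde F,\qquad H_s:=E_s-\tilde E_s,\qquad v:=\bigl(w_k(b,\rho)-\tilde w_k(b,\rho)\bigr)_{k=1}^{n-1}.
$$
The matrix $G$ describes the whole difference, but only away from the rays $\arg\rho=\theta_s$. The matrix $H_s$ is holomorphic across such a ray, but it has no entries for the critical pairs.

The functions $\Delta_k$ and $\Delta_k^+$ are linear functionals of $w_k(b,\rho)$, and these functionals are the same for both problems. Together with the description of the entries above, this gives
\begin{equation}\label{inner}
\|G\|,\ \|H_s\|,\ |\Delta_k-\tilde\Delta_k|,\ |\Delta_k^+-\tilde\Delta_k^+|\le C(r)|v|,\qquad R\le|\rho|\le r.
\end{equation}

In $\Omega_s$, we list the rows and the columns of $F$ and $G$ in the order $j_1,\dots,j_n$ whenever triangular structure is used. Define
$$
K:=D(b,\rho)\,\tilde M^{-1}M\,D(b,\rho)^{-1}-I,\qquad\kappa_k:=K_{k+1,k}.
$$

\begin{lem}\label{lem:rel}
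The following relations hold:
\begin{gather}\label{HG}
(H_s)_{ij}=G_{ij}+O(|\rho|^{-1}\|G\|)\quad\text{in }\Omega_{s-1}\cup\Omega_s,\quad\text{if }i\succ j\text{ in }\Sigma_s,\\ \label{KG}
K=G+O(|\rho|^{-1}\|G\|)\quad\text{in }\Omega_s.
\end{gather}
\end{lem}

\begin{proof}
Split the indices into blocks: the critical pairs of $\Sigma_s$ and the remaining single indices. In $\Omega_{s-1}$ or $\Omega_s$, the matrix $T:=E_s^{-1}F$ is lower triangular. It preserves the span of $\{e_j\}_{j\in J_k}$ for every $k$ regular in $\Sigma_s$, so it is block diagonal. The diagonal blocks of $E_s$ are unit matrices, and therefore $T$ is the block diagonal part of $F$. Thus $T-\tilde T$ is the block diagonal part of $G$. The identity
$$
H_s=\bigl(G-\tilde E_s(T-\tilde T)\bigr)T^{-1}
$$
now implies \eqref{HG}, since $\tilde E_s$ and $T$ equal $I+O(\rho^{-1})$.

The first $k$ columns of $\Phi(b,\rho)$ and of $F$ span the same space. By \eqref{asPhi}, we can write $\Phi(b,\rho)=FXD(b,\rho)$ with an upper triangular matrix $X=I+O(\rho^{-1})$. Since $C_j=\tilde C_j$ on $[0,b]$, we have $\tilde M^{-1}M=\tilde\Phi^{-1}\Phi$ at $x=b$. Consequently,
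$$
I+K=\tilde X^{-1}X+\tilde X^{-1}\tilde F^{-1}GX.
$$
The first term on the right is upper triangular, whereas $K$ and $G$ are strictly lower triangular. Comparison of the entries below the diagonal yields \eqref{KG}.
\end{proof}

If $G$ vanishes on a segment of $\Gamma$, then $M\equiv\tilde M$ by \eqref{KG}. By Proposition~\ref{prop:Yur}, this is impossible for $p\ne\tilde p$.

\begin{lem}\label{lem:decay}
If $\int_b^{b+t}|p-\tilde p|\,dx=O(t^m)$ for an integer $m\ge0$, then $\|G\|=O(|\rho|^{-m-1})$ in each $\Omega_s$. Here the constant may depend on $p$, $\tilde p$, and $m$.
\end{lem}

\begin{proof}
The matrix $Y:=\tilde\Phi^{-1}\Phi$ satisfies $Y'=\tilde\Phi^{-1}(A-\tilde A)\Phi$. Fix $x_0\in(b,1)$ and integrate the entries below the diagonal from $b$ to $x_0$. In view of \eqref{sys} and \eqref{asPhi}, we get
$$
\|K\|\le Ce^{-c|\rho|(x_0-b)}+\frac C{|\rho|}\int_b^{x_0}|p(x)-\tilde p(x)|\,e^{-c|\rho|(x-b)}\,dx,\qquad c>0.
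$$
Integration by parts shows that the last integral is $O(|\rho|^{-m})$. It remains to use \eqref{KG}.
\end{proof}

The entries missing from $H_s$ are expressed through characteristic functions. Let $k$ be critical in $\Sigma_s$, with the critical pair $\{i,j\}$. Put $\beta:=\om(J_{k-1})+(\om_i+\om_j)/2$ and
\begin{align*}
\varphi_{sk}(\rho)&:=\rho^{\sigma_k-\sigma_{k+1}-\nu_k}e^{\rho\beta}\,(\Delta_k^+-\tilde\Delta_k^+),\\
\psi_{sk}(\rho)&:=\rho^{\sigma_k-\sigma_{k+1}-2\nu_k}e^{2\rho\beta}\,(\Delta_k^+\tilde\Delta_k-\tilde\Delta_k^+\Delta_k).
\end{align*}
Both functions are holomorphic for $\rho\ne0$ and grow at most exponentially.

\begin{lem}\label{lem:crit}
In either of the sectors $\Omega_{s-1}$ and $\Omega_s$, name the elements of the critical pair so that $i\succ j$ there. Then
\begin{gather}\label{kG}
\kappa_k=G_{ij}+O(|\rho|^{-1}\|G\|),\\ \label{kpsi}
\kappa_k=\bigl(c'+O(\rho^{-1})\bigr)e^{-(1-b)\rho(\om_i-\om_j)}\psi_{sk}.
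\end{gather}
If $b=1/2$ and $\Delta_k\equiv\tilde\Delta_k$, then
\begin{equation}\label{kphi}
\kappa_k=\bigl(c+O(\rho^{-1})\bigr)\varphi_{sk}.
\end{equation}
The constants $c$ and $c'$ are structural and may differ in the two sectors.
\end{lem}

\begin{proof}
We have $i=j_{k+1}$ and $j=j_k$, so \eqref{kG} is an entry of \eqref{KG}. By \eqref{Msub},
$$
\kappa_k=\frac{\gamma_{k+1}}{\gamma_k}\rho^{\sigma_k-\sigma_{k+1}}e^{b\rho(\om_i-\om_j)}
\Bigl(\frac{\Delta_k^+}{\Delta_k}-\frac{\tilde\Delta_k^+}{\tilde\Delta_k}\Bigr).
$$
Since $\om(J_k)=\beta-(\om_i-\om_j)/2$, formula \eqref{asD} shows that both $\Delta_k$ and $\tilde\Delta_k$ have the form
$$
\rho^{\nu_k}e^{-\rho\beta}e^{\rho(\om_i-\om_j)/2}\bigl(a_k'+O(\rho^{-1})\bigr).
$$
Substitution gives \eqref{kpsi} and \eqref{kphi}.
\end{proof}

The roles of $i$ and $j$ are exchanged when the ray $\arg\rho=\theta_s$ is crossed. So \eqref{kphi} says that one holomorphic function represents $G_{ij}$ on one side of the ray and $G_{ji}$ on the other.

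\section{Rescaling}\label{sec:resc}

Both uniqueness theorems will be proved by contradiction. This section contains the step common to the two proofs.

Fix $Q$, $b$, and $\mu_0\in(0,1)$. Consider a sequence of pairs $p\ne\tilde p$ in $P_Q$ that coincide on $(0,b)$. Let each pair satisfy the hypothesis of Lemma~\ref{lem:decay} with its own integer $m\ge0$. We suppress the number of the pair in the notation, and constants $C$ do not depend on it. Put
\begin{equation}\label{defZ}
\mu:=m+\mu_0,\qquad Z:=\max_{\rho\in\Gamma}|\rho|^\mu\|G(\rho)\|.
\end{equation}
This maximum is attained by Lemma~\ref{lem:decay}, and it is positive because $p\ne\tilde p$. Let $r_*$ be the modulus of a point of maximum. For a function $f$, define
$$
f^\sharp(\zeta):=Z^{-1}r_*^\mu\zeta^mf(r_*\zeta).
$$
An estimate $|\rho|^\mu|f(\rho)|\le CZ$ then turns into $|f^\sharp(\zeta)|\le C|\zeta|^{-\mu_0}$. Denote by $\hat\Omega_s$ and $\hat\Sigma_s$ the open sectors with vertex $0$ that have the same angles as $\Omega_s$ and $\Sigma_s$. For $i\ne j$, put
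$$
\Pi_{ij}:=\bigl\{\zeta\ne0\colon|\arg(\zeta(\om_i-\om_j))|<\pi/2-\eps\bigr\}.
$$

\begin{lem}\label{lem:resc}
Suppose that, along the sequence,
\begin{equation}\label{hyp1}
\max_{R\le|\rho|\le r}|\rho|^\mu|v(\rho)|=o(Z)\quad\text{for every fixed }r\ge R,
\end{equation}
and that, for all $s$ and all $k$ critical in $\Sigma_s$,
\begin{equation}\label{hyp2}
|\rho|^\mu|\kappa_k(\rho)|\le CZ\quad\text{in }(\Omega_{s-1}\cup\Omega_s)\cap\Sigma_s^0.
\end{equation}
Then $r_*\to\infty$ and
\begin{equation}\label{Gbound}
|\rho|^\mu\|G(\rho)\|\le CZ\quad\text{in every }\Omega_s.
\end{equation}
Moreover, there are functions $g_{ij}$ holomorphic in $\Pi_{ij}$, not all identically zero, such that $|g_{ij}(\zeta)|\le C|\zeta|^{-\mu_0}$ and, along a subsequence, $G_{ij}^\sharp\to g_{ij}$ locally uniformly in each $\hat\Omega_s\subset\Pi_{ij}$.
\end{lem}

\begin{proof}
Relations \eqref{inner} and \eqref{hyp1} imply $r_*\to\infty$.

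The function $\rho^\mu H_s$ is holomorphic in $\Sigma_s^0$ and grows at most like a power. It is bounded by $CZ$ on the two sides of this sector by \eqref{HG} and \eqref{defZ}, and on the arc $|\rho|=R$ by \eqref{inner} and \eqref{hyp1}. By the Phragm\'en--Lindel\"of principle,
\begin{equation}\label{Hbound}
|\rho|^\mu\|H_s(\rho)\|\le CZ
\end{equation}
in $\Sigma_s^0$. In $(\Omega_{s-1}\cup\Omega_s)\cap\Sigma_s^0$, every non-zero entry of $G$ occurs either in \eqref{HG} or in \eqref{kG}. After the remainders are absorbed, $\|G\|$ is therefore bounded by $C\|H_s\|+C\sum|\kappa_k|$, where the sum runs over the critical $k$. These sets cover all the sectors $\Omega_s$, and \eqref{Gbound} follows. In turn, \eqref{Gbound} and \eqref{HG} extend \eqref{Hbound} to the whole of $\Sigma_s$.

By Montel's theorem, we may assume that $G^\sharp$ converges in each $\hat\Omega_s$ and $H_s^\sharp$ converges in each $\hat\Sigma_s$. All the limits are bounded by $C|\zeta|^{-\mu_0}$. We may also assume that the points of maximum lie on a fixed ray of $\Gamma$. Then $\|G^\sharp\|=1$ at a fixed point of some $\hat\Omega_s$, so the limit is non-trivial.

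Finally, let the ray $\arg\zeta=\theta_s$ lie in $\Pi_{ij}$. Then $i\succ j$ in $\Sigma_s$. Since $r_*\to\infty$, the remainder in \eqref{HG} disappears in the limit. Hence the limit of $(H_s)_{ij}^\sharp$ coincides with the limits of $G_{ij}^\sharp$ in both $\hat\Omega_{s-1}$ and $\hat\Omega_s$. These limits therefore form a single holomorphic function $g_{ij}$ in $\Pi_{ij}$.
\end{proof}

\section{Recovery on a half of the interval}\label{sec:half}

We now apply Lemma~\ref{lem:resc} with $b=1/2$. In this case, the relation \eqref{kphi} allows us to continue the functions $g_{ij}$ around the origin.

\begin{proof}[Proof of Theorem~\ref{thm:half}]
\emph{Step 1: choice of $\mu_0$.} Fix $i\ne j$. Moving counterclockwise, we leave the half-plane $\re\rho(\om_i-\om_j)>0$ across one ray and re-enter it across the opposite ray. The pair $\{i,j\}$ is critical at both. Let $c_1,c_2$ be the constants in \eqref{kphi} before and after the first ray, and let $c_3,c_4$ be those before and after the second. Choose $\alpha_{ij}\in\mathbb C$ with
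$$
\exp(2\pi\ii\alpha_{ij})=\frac{c_1c_3}{c_2c_4}.
$$
These finitely many numbers do not depend on the coefficients. Fix $\mu_0\in(0,1)$ such that
\begin{equation}\label{mu0}
\mu_0+\re\alpha_{ij}\notin\mathbb Z\quad\text{for all }i\ne j.
\end{equation}

Suppose that the theorem fails for some $Q$. Then, for each $N$, there is a pair $p\ne\tilde p$ that satisfies its hypotheses. Put $m:=N$ if Condition 1 holds for this pair, and $m:=0$ otherwise. We obtain a sequence of the kind considered in Section~\ref{sec:resc}. The functions $\Delta_k$ and $\tilde\Delta_k$ have order less than $1$ and the same zeros. Hadamard's theorem and \eqref{asD} give $\Delta_k\equiv\tilde\Delta_k$.

\smallskip
\emph{Step 2: proof of \eqref{hyp1}.} At $x=1/2$, the relations \eqref{asPhi} and \eqref{KG} imply
$$
(\Phi-\tilde\Phi)D^{-1}=\tilde\Phi D^{-1}K=O(\|G\|),\qquad\rho\in\Gamma.
$$
Using \eqref{defw}, \eqref{asD}, and $\Delta_k=\tilde\Delta_k$, we deduce that $|v|\le Ce^{n|\rho|}\|G\|$ on $\Gamma$. Put $Z_0:=R^\mu\max_{|\rho|=R}|v|$. Apply the Phragm\'en--Lindel\"of principle in $\Sigma_s^0$ to the components of $\rho^\mu v(\rho)\exp(-2n\rho e^{-\ii\theta_s})$. Since $\cos2\eps>1/2$, it gives
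\begin{equation}\label{vbound}
|\rho|^\mu|v(\rho)|\le C(Z+Z_0)e^{2n|\rho|},\qquad|\rho|\ge R.
\end{equation}

Fix $r\ge R$ and consider the entire vector function $f:=\rho^{n^2}v$. By the maximum principle,
$$
\max_{|\rho|\le r}|f|\le q_N\max_{|\rho|=2r}|f|
$$
with $q_N=1$. Under Condition 2, formula \eqref{defw} shows that $f$ has at least $N$ distinct zeros in the disc $|\rho|\le1$. The corresponding Blaschke factors of the disc $|\rho|\le2r$ have modulus at most $4/5$ for $|\rho|\le r$. So in that case we can take $q_N=(4/5)^N$. Under either condition, $q_N2^{-\mu}\le(4/5)^N$. For $R\le|\rho|\le r$, the estimate \eqref{vbound} now yields
$$
|\rho|^\mu|v(\rho)|\le q_N\Bigl(\frac{|\rho|}{2r}\Bigr)^{\mu-n^2}C(Z+Z_0)e^{4nr}
\le C(r)\Bigl(\frac45\Bigr)^N(Z+Z_0).
$$
Taking $r=R$, we find that $Z_0=o(Z)$ as $N\to\infty$. Then \eqref{hyp1} follows for every $r$.

\smallskip
\emph{Step 3: proof of \eqref{hyp2}.} Let $k$ be critical in $\Sigma_s$. The function $\rho^\mu\varphi_{sk}$ is bounded by $CZ$ on the sides of $\Sigma_s^0$ by \eqref{kG}, \eqref{kphi}, and \eqref{defZ}. On the arc $|\rho|=R$, the same bound follows from \eqref{inner} and \eqref{hyp1}. Hence
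\begin{equation}\label{phibound}
|\rho|^\mu|\varphi_{sk}(\rho)|\le CZ
\end{equation}
in $\Sigma_s^0$. By \eqref{kphi}, this proves \eqref{hyp2}, and Lemma~\ref{lem:resc} applies. Relations \eqref{Gbound}, \eqref{kG}, and \eqref{kphi} then extend \eqref{phibound} to $\Sigma_s$.

\smallskip
\emph{Step 4: continuation around the origin.} Pass to a further subsequence along which each $\varphi_{sk}^\sharp$ converges in $\hat\Sigma_s$. The limits are bounded by $C|\zeta|^{-\mu_0}$. Fix $i\ne j$ and consider the limit attached to the first ray of Step 1. By \eqref{kG} and \eqref{kphi}, it equals $g_{ij}/c_1$ in the overlap sector before the ray and $g_{ji}/c_2$ in the one after it. Thus $g_{ij}$ continues analytically across this ray as $(c_1/c_2)g_{ji}$. Likewise, $g_{ji}$ continues across the opposite ray as $(c_3/c_4)g_{ij}$.

After a full turn, $g_{ij}$ is multiplied by $\exp(2\pi\ii\alpha_{ij})$. Therefore $\zeta^{-\alpha_{ij}}g_{ij}$ extends to a single-valued holomorphic function $h$ in $\mathbb C\setminus\{0\}$, and
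$$
|h(\zeta)|\le C|\zeta|^{-\mu_0-\re\alpha_{ij}}.
$$
The $l$-th Laurent coefficient of $h$ is bounded by $Cr^{-l-\mu_0-\re\alpha_{ij}}$ for every $r>0$. By \eqref{mu0}, the exponent is non-zero, so every coefficient vanishes. Hence all the functions $g_{ij}$ are zero, contrary to Lemma~\ref{lem:resc}.
\end{proof}

\section{Recovery from parts of the spectra}\label{sec:parts}

When only some eigenvalues are common, $\Delta_k$ and $\tilde\Delta_k$ may differ, and we use $\psi_{sk}$ instead of $\varphi_{sk}$. Its zeros make the critical entries exponentially small. We rely on two classical facts about canonical products (see \cite[Chapters I, II]{Lev}).

\begin{prop}\label{prop:prod}
Let $t_l$ be non-zero complex numbers with $l/t_l\to a>0$, and put $B(t):=\prod_l(1-t^2/t_l^2)$. Then $r^{-1}\log|B(re^{\ii\vartheta})|\to\pi a|\sin\vartheta|$ as $r\to\infty$ for $0<|\vartheta|<\pi$. Furthermore, $|B(t)|\ge\exp(-|t|^{3/2})$ on a sequence of circles whose radii tend to infinity.
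\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:parts}]
Suppose that $p\ne\tilde p$. Decrease $b$ slightly, keeping \eqref{dens}. Then the hypothesis of Lemma~\ref{lem:decay} holds for every $m$. In Section~\ref{sec:resc}, take the constant sequence of pairs $(p,\tilde p)$ with $m=1,2,\dots$ and $\mu_0=1/2$.

For each $r$, there is a point $\rho_0\in\Gamma$ with $|\rho_0|>r$ and $G(\rho_0)\ne0$. As $Z\ge|\rho_0|^\mu\|G(\rho_0)\|$ and $v$ is fixed, \eqref{hyp1} holds.

Let $k$ be critical in $\Sigma_s$, with the critical pair $\{i,j\}$. Write $t=\rho e^{-\ii\theta_s}=re^{\ii\vartheta}$ and $\ell_k:=2\sin(\pi k/n)$. Then
\begin{equation}\label{chord}
|\re\rho(\om_i-\om_j)|=\ell_kr|\sin\vartheta|.
\end{equation}
The function $\Delta_k^+\tilde\Delta_k-\tilde\Delta_k^+\Delta_k$ vanishes on $\Xi_k$ and on $\Xi_k^+$, and it vanishes at least twice at their common points. By Lemma~\ref{lem:asympt}, $\arg((-1)^{n-k}\la)\to0$ along these sets. Hence all but finitely many of their elements give zeros $t=t_l$ of $\psi_{sk}$ such that $|t_l|>2R$ and $\arg t_l\to0$. Common points are listed twice. If the zeros are numbered by increasing modulus, then
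$$
l/t_l\to(d_k+d_k^+)\ell_k/(2\pi).
$$
Let $B$ be the corresponding product. By \eqref{dens},
$$
\delta:=\ell_k\Bigl(\frac{d_k+d_k^+}2-(1-b)\Bigr)>0.
$$
Relations \eqref{kpsi} and \eqref{chord}, together with Proposition~\ref{prop:prod}, give
\begin{equation}\label{kB}
|\kappa_k|=\Bigl|\frac{\psi_{sk}}{B(t)}\Bigr|\exp\bigl(\delta r|\sin\vartheta|+o(r)\bigr)
\end{equation}
on each ray with $\eps\le|\vartheta|\le2\eps$. The term $o(r)$ does not depend on $m$.

Choose $\eta$ with $\delta\tan(3\eps/2)<\eta<\delta\tan2\eps$. The function
$$
u(\rho):=\rho^\mu e^{\eta t}\psi_{sk}(\rho)/B(t)
$$
is holomorphic in $\Sigma_s^0$. On the sides $|\vartheta|=2\eps$, we have $|u|\le CZ$ by \eqref{kG}, \eqref{defZ}, \eqref{kB}, and the inequality $\eta\cos2\eps<\delta\sin2\eps$. On the arc $|\rho|=R$, the same bound follows from \eqref{inner} and \eqref{hyp1}. The second assertion of Proposition~\ref{prop:prod} allows us to apply the Phragm\'en--Lindel\"of principle. So $|u|\le CZ$ in $\Sigma_s^0$, with $C$ independent of $m$. Returning to \eqref{kB} and using the lower bound for $\eta$, we get
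\begin{equation}\label{small}
|\rho|^\mu|\kappa_k(\rho)|\le CZe^{-c|\rho|}\quad\text{on the rays }|\vartheta|=\eps\text{ and }|\vartheta|=3\eps/2,
\end{equation}
where $c>0$.

Now apply the same principle to $\rho^\mu\kappa_k$ in the two sectors $\eps\le|\vartheta|\le2\eps$. The bound $CZ$ on their boundaries comes from \eqref{small}, \eqref{kG}, \eqref{defZ}, \eqref{inner}, and \eqref{hyp1}. This proves \eqref{hyp2}, so Lemma~\ref{lem:resc} applies.

Every pair $\{i,j\}$ is critical in some $\Sigma_s$. Since $r_*\to\infty$, relations \eqref{small} and \eqref{kG} show that $g_{ij}$ vanishes on that one of the rays $|\vartheta|=3\eps/2$ which lies in $\Pi_{ij}$. Hence $g_{ij}\equiv0$ for all $i\ne j$, contrary to Lemma~\ref{lem:resc}.
\end{proof}

\section{Sharpness and uniform stability}\label{sec:last}

It remains to prove Proposition~\ref{prop:sharp} and Theorem~\ref{thm:stab}. Recall that the order of a zero of the characteristic function is the algebraic multiplicity of the eigenvalue (see \cite{Nai}). Passing to the transposed problem preserves the eigenvalues with their multiplicities. For the Dirichlet forms, $L_k$ prescribes a zero of order $k$ at $x=0$ and a zero of order $n-k$ at $x=1$. Transposition exchanges these two orders.

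\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Take $q\in C_0^\infty(b,1-b)$ with $q(x)\not\equiv q(1-x)$, and consider the expression $y^{(n)}+q(x)y$. Its transpose is $(-1)^ny^{(n)}+q(x)y$. The reflection $x\mapsto1-x$ turns this into $y^{(n)}+q(1-x)y$ and restores the boundary conditions of $L_k$. Thus the coefficients $q(x)$ and $q(1-x)$ produce the same spectra $\Lambda_1,\dots,\Lambda_{n-1}$, and both vanish on $(0,b)$.
\end{proof}

The same observation reduces the number of spectra for symmetric expressions.

\begin{example}
Take the Dirichlet forms, and let $a\in W_1^1[0,1]$ and $q\in L_1(0,1)$. The expression $y^{(4)}-(ay')'+qy$ coincides with its transpose, so $\Lambda_1=\Lambda_3$. In the cases of Corollary~\ref{cor:HL}, two spectra therefore determine $a$ and $q$. For real $a$ and $q$, the expression $y'''+(ay)'+ay'+\ii qy$ is formally skew-adjoint, so $\Lambda_2=-\overline{\Lambda_1}$. In the same cases, one spectrum determines both coefficients.
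\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Suppose that the assertion fails for a sequence $\delta\to0$. After passing to a subsequence, the corresponding coefficients converge weakly in $L_2$ to some $p^*$ and $\tilde p^*$. These limits coincide on $(0,b)$.

For fixed $\la$, the solutions $S_j$ are bounded in $W_2^n[0,1]$, and hence precompact in $C^{n-1}[0,1]$. Every limit point solves the limit initial value problem. Thus the functions $\Delta_k$ converge pointwise to the characteristic functions of $p^*$. They are locally bounded in $\la$, so the convergence is locally uniform. The same is true for $\tilde\Delta_k$ and $\tilde p^*$.

By Hurwitz's theorem and the hypothesis on the eigenvalues, $p^*$ and $\tilde p^*$ have the same spectra, including multiplicities. Corollary~\ref{cor:HL} gives $p^*=\tilde p^*$. Consequently, $p-\tilde p\to0$ weakly in $L_2$, and the primitives tend to zero uniformly. This contradicts the choice of the sequence.
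\end{proof}

\end{document}
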